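\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ur}{{\underline r}}
\newcommand{\um}{{\underline m}}
\newcommand{\ue}{{\underline e}}
\newcommand{\SHom}{{\mathcal Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Quot}{Quot}

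\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sheaves on degenerate elliptic curves]{Every projective scheme is a moduli space of sheaves on a degenerate elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D20; Secondary: 14H60, 14H20, 14D06, 16G20}
\keywords{Simpson moduli spaces, genus one fibrations, Gorenstein curves, Murphy's law, quiver Grassmannians}

\begin{abstract}
We study the Simpson moduli spaces of sheaves of rank $\rho>0$ and degree $d\neq0$ on Gorenstein genus one curves with trivial dualizing sheaf. When $\rho/d$ is an integer, they are known to be symmetric powers of the curve. We prove that in every other case they are arbitrary: any projective scheme, with its scheme structure, is a union of connected components of such a space, on a curve which is a flat limit of smooth elliptic curves. Any projective scheme is also an entire fine moduli space of this kind. Finally, we construct a single polarized degenerate elliptic curve whose moduli spaces of rank $n$ and degree $2n$ have as connected components exactly the connected projective schemes defined over $\overline{\bbQ}$.
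\end{abstract}

\maketitle

\section*{Introduction}

Relative moduli spaces of semistable sheaves underlie both the spectral construction of bundles on an elliptic fibration \cite{FMW} and the construction of its Fourier--Mukai partners \cite{Br,BM}. Their fibers over the smooth locus were determined by Atiyah \cite{At} and Tu \cite{Tu}: on an elliptic curve $E$, the moduli space of semistable sheaves of rank $\rho$ and degree $d$ is $\Sym^{\gcd(\rho,d)}E$. The same is true for nodal and cuspidal cubics (see \cite{BK} and \cite[Chapter 6]{BBH}). One would like to know what replaces this theorem on an arbitrary degeneration of an elliptic curve.

Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto took up this problem in \cite{HLST}. They work with all Gorenstein curves $X$ of arithmetic genus one with trivial dualizing sheaf, and they expressly allow non-reduced and non-planar curves. Let $\cM_X(r,d)$ be the moduli space of semistable sheaves with Hilbert polynomial $rs+d$ for a polarization of degree $h$. The rational number $\rho=r/h$ plays the role of the rank. They show that the Fourier--Mukai transform defined by the ideal of the diagonal preserves semistability. It follows that
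\[
\cM_X(\rho h,d)\simeq\Sym^{|d|}X\qquad\text{whenever $d\ne0$ and $\rho/d\in\bbZ$.}
\]
Using \cite{LM}, they also find symmetric powers of the nodal cubic among the moduli spaces of degree zero on a cycle of projective lines. Lowrey \cite{Lo} extended the classification of stable sheaves on cycles to all slopes, for the symmetric polarization. There is later work on autoequivalences of cycles \cite{Op}, on stability conditions for Kodaira fibers \cite{Ka}, and on families of bundles on reduced Kodaira fibers \cite{Pe}. These later results concern planar curves, and the answers stay close to the smooth case. As far as we know, the general case has remained open.

We show that, in non-zero degree, the identification displayed above is the only case in which a general description can exist. If $\rho/d$ is not an integer, then \emph{every projective scheme} is an open and closed subscheme of $\cM_X(\rho h,d)$ for some polarized curve $X$ as above which is a flat limit of smooth elliptic curves (Theorem \ref{t:main}). This applies in particular to the Simpson Jacobians $\cM_X(h,d)$ with $|d|\geq2$, whose counterpart on a smooth elliptic curve is the curve itself. If neither $\rho$ nor $2\rho/d$ is an integer, the given scheme can be made the whole moduli space. Fixing the curve does not remove the phenomenon. There is \emph{one} polarized degenerate elliptic curve $X$ such that the connected components of the spaces $\cM_X(nh,2n)$, $n\geq1$, are exactly the connected projective schemes defined over $\overline\bbQ$ (Theorem \ref{t:single}).

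These statements are forms of Murphy's law in the sense of Vakil \cite{Va}, who proved it for stable sheaves in higher dimension. Here the conclusion is global, and it holds without discarding nilpotents or smooth factors. Non-planar singularities were already known to produce extra components in compactified Jacobians of integral curves \cite{KK}, but an integral curve of genus one has no such singularity. Our results are also different from the wildness of the classification of vector bundles \cite{DG}. The cuspidal cubic is wild in that sense, and yet its moduli spaces are symmetric powers.

The paper has two parts. In the first one we attach a genus one curve $X_M$ to a representation $M$ of a quiver. We encode $M$ in the nilradical of a non-reduced curve $Y$ of genus zero, enlarge $Y$, and double the result by means of its dualizing sheaf. The enlargement makes $X_M$ smoothable (Proposition \ref{p:smoothable}), and it prevents the relevant sheaves on $Y$ from moving off $Y$, even infinitesimally (Lemma \ref{l:vanishing}). Theorem \ref{t:quotient} then identifies certain moduli spaces on $X_M$ with quotients of quiver Grassmannians. In the second part we choose $M$ so as to obtain the two universality theorems, and we draw the consequences for genus one fibrations (Corollary \ref{c:relative}).

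Several ingredients come from elsewhere. The realization of projective varieties as quiver Grassmannians is due to Huisgen-Zimmermann, Hille and Reineke (see \cite{Hi,Re}, and \cite{Ri1} for the version with quadrics used here). Ringel \cite{Ri2} showed that any wild acyclic quiver suffices, and Lemma \ref{l:subsheaves} contains an elementary reduction of this kind to a star. The relation between sheaves without cohomology on rational curves and modules over algebras is familiar from \cite{VdB,BB}. Our doubling is a variant of the trivial extension \cite{Fo} and of the amalgamated duplication \cite{DA,BDS} along a canonical module. The reduction to elementary equations in Lemma \ref{l:equations} is the usual first step towards Mn\"ev's universality theorem, on which \cite{Va} rests.

The curves that we construct are neither reduced nor planar, and the total spaces of their one-parameter smoothings are not normal. We make no claim about fibrations with smooth total space, or about degree zero.

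All schemes are separated and of finite type over an algebraically closed field $k$ of characteristic zero, unless another base is specified, and all sheaves are coherent. A \emph{curve} is a projective Cohen--Macaulay scheme of pure dimension one, and \emph{pure} means pure of dimension one. A \emph{genus one curve} is a curve $X$ with $\omega_X\simeq\cO_X$ and $h^0(\cO_X)=h^1(\cO_X)=1$; it is then Gorenstein. A sheaf is \emph{acyclic} if all its cohomology, including $H^0$, vanishes. A \emph{line} is a copy of $\bbP^1$. For a sheaf $\cG$ on a scheme $P$ we write $P\ltimes\cG=\Spec_P(\cO_P\oplus\cG)$, where $\cG$ is an ideal of square zero.

\section{Genus one curves attached to quiver representations}

\subsection{Semistable sheaves on genus one curves}

Let $X$ be a curve. We give its irreducible components $\Gamma$ the reduced structure. The \emph{multirank} $\ur(\cE)$ of a sheaf $\cE$ is the collection of its lengths $r_\Gamma(\cE)$ at the generic points of the components. We write $\um=(m_\Gamma)$ for the multirank of $\cO_X$. For a line bundle $\cL$ one has
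\[
\chi(\cE\otimes\cL)=\chi(\cE)+\sum_\Gamma\deg(\cL|_\Gamma)\,r_\Gamma(\cE).
\]
Lifting a uniformizer at a general point of $\Gamma$ gives a Cartier divisor of degree one on $\Gamma$ and degree zero on the other components. Hence the multirank is locally constant in flat families of sheaves on $X$, and any positive integers $h_\Gamma$ are the degrees of some polarization $H$. The Hilbert polynomial of $\cE$ is then $r(\cE)s+\chi(\cE)$, where
\[
r(\cE)=\sum_\Gamma h_\Gamma r_\Gamma(\cE),\qquad\text{and we put}\quad h=r(\cO_X).
\]
Stability and semistability of pure sheaves are defined by the slope $\mu=\chi/r$. Replacing $H$ by a multiple changes neither these notions nor the ratio $\rho=r/h$. We may therefore work with positive rational numbers $h_\Gamma$ and clear denominators at the end.

The projective moduli space $\cM_X(r,d)$ of Simpson \cite{Si} is the disjoint union of open and closed pieces $\cM_X(\ur,d)$, indexed by the multirank. Each piece corepresents the corresponding stack $\mathfrak M_X(\ur,d)$ of semistable sheaves, and the stable locus of this stack is a $\bbG_m$-gerbe over an open subscheme of $\cM_X(\ur,d)$. Thus an open substack of stable sheaves which is isomorphic to $Z\times\mathrm B\bbG_m$ gives an open subscheme $Z\subset\cM_X(\ur,d)$ with a universal sheaf.

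\begin{lem}\label{l:subcurves}
Let $X$ be a genus one curve. Then $H^1(\cO_{X'})=0$ for every closed subscheme $X'\neq X$. In particular, $H^1(\cE)=0$ for every globally generated sheaf $\cE$ whose support is not all of $X$.
\end{lem}

\begin{proof}
The dual of $H^1(\cO_{X'})$ is $\Hom(\cO_{X'},\cO_X)$. This is the space of constants killed by the non-zero ideal of $X'$, so it vanishes. The sheaf $\cE$ is a quotient of a sum of copies of some $\cO_{X'}$ with $X'\neq X$.
\end{proof}

We shall use the following result.

\begin{thm}[{\cite[Theorem 1.20, Corollaries 1.21 and 1.25]{HLST}}]\label{t:HLST}
Let $X$ be a polarized genus one curve. The Fourier--Mukai transform whose kernel is the ideal of the diagonal induces isomorphisms
\begin{align*}
\cM_X(r,d)&\simeq\cM_X(dh-r,-d)&&\text{if $dh>r$,}\\
\cM_X(r,d)&\simeq\cM_X(r-dh,d)&&\text{if $dh\leq r$.}
\end{align*}
They preserve stability when both sides have positive rank. Moreover, $\cM_X(0,d)\simeq\Sym^dX$ for $d>0$.
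\end{thm}

The first isomorphism sends $\cE$ to the kernel of $H^0(\cE)\otimes\cO_X\to\cE$, so it changes the multirank $\ur$ into $d\um-\ur$. There is also the duality $\cE\mapsto\SHom(\cE,\cO_X)$. It is exact on pure sheaves, commutes with base change in flat families of them, and gives $\cM_X(r,d)\simeq\cM_X(r,-d)$ for $r>0$. Combining these isomorphisms, one finds for $\rho>0$ and $d\neq0$ that
\begin{equation}\label{e:reduction}
\cM_X(\rho h,d)\simeq\cM_X(\rho_0h,|d|),\qquad \rho_0=\min_{i\in\bbZ}|\rho-id|\leq |d|/2.
\end{equation}
If $\rho_0>0$, this isomorphism preserves stability. It also transports universal sheaves, since it is defined on flat families.

\subsection{Quiver representations and sheaves on a star of lines}

Fix a finite quiver without loops and with at least two vertices. Let $I$ be its set of vertices, and let $J$ be the disjoint union of $I$ and the set of arrows. Put $t(v)=v$ for a vertex $v$, and let $t(\alpha)$ be the target of an arrow $\alpha$. For a finite-dimensional representation $E$ we set
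\[
E_C=\bigoplus_{v\in I}E_v,\qquad E_j=E_{t(j)}\quad(j\in J),
\]
and we define surjective linear maps $a_j\colon E_C\to E_j$ by
\[
a_v(x)=x_v,\qquad a_\alpha(x)=x_w+\alpha(x_v)\quad\text{for $\alpha\colon v\to w$.}
\]

Let $\Sigma$ be the nodal curve obtained from a line $C$ by attaching lines $A_j$, $j\in J$, at distinct points $p_j\in C$. Trivialize the fibers of $\cO_C(-1)$ at these points. We define a pure sheaf on $\Sigma$ by
\[
\cN(E)=\Big\{(u,(u_j))\in\big(E_C\otimes\cO_C(-1)\big)\oplus\bigoplus_{j}\big(E_j\otimes\cO_{A_j}\big)\ :\ u_j(p_j)=a_j(u(p_j))\Big\}.
\]
There is an exact sequence
\begin{equation}\label{e:N}
0\to\bigoplus_jE_j\otimes\cO_{A_j}(-p_j)\to\cN(E)\to E_C\otimes\cO_C(-1)\to0.
\end{equation}
It shows that $\cN$ is an exact functor and that $\cN(E)$ is acyclic. The same definition turns a family of representations on vector bundles into a flat family of sheaves, compatibly with base change.

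\begin{lem}\label{l:subsheaves}
Let $\cK\subset\cN(E)$ be a subsheaf with $\chi(\cK)=0$. Assume that there are integers $\kappa_v$, $v\in I$, such that
\[
r_C(\cK)\geq\sum_v\kappa_v\qquad\text{and}\qquad r_{A_j}(\cK)\leq\kappa_{t(j)}\quad\text{for all $j\in J$.}
\]
Then $\cK=\cN(K)$ for a unique subrepresentation $K\subset E$, and $\dim K_v=\kappa_v$.
\end{lem}

\begin{proof}
A subsheaf of a sum of copies of $\cO_{\bbP^1}(-1)$ has $\chi\leq0$, with equality only if it is itself such a sum. Apply this to the pieces of $\cK$ in \eqref{e:N}. We get subspaces $K_C\subset E_C$ and $K_j\subset E_j$ such that the image of $\cK$ on the right is $K_C\otimes\cO_C(-1)$, and its intersection with the term on the left is $\bigoplus K_j\otimes\cO_{A_j}(-p_j)$.

Let $(u,u_j)$ be a section of $\cK$ near $p_j$. Let $y$ be a local function on $\Sigma$ which vanishes on $C$ and is a uniformizer on $A_j$. Then $(0,yu_j)$ is a section of $\cK$, so $u_j$ takes its values in $K_j$. As $u(p_j)$ can be any vector of $K_C$, we obtain $a_j(K_C)\subset K_j$.

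For the vertices, this says that $K_C\subset\bigoplus K_v$. The assumptions on the ranks force equality, and $\dim K_v=\kappa_v$. For an arrow $\alpha\colon v\to w$ we then have $K_w+\alpha(K_v)\subset K_\alpha$ and $\dim K_\alpha\leq\dim K_w$. Hence $K_\alpha=K_w$ and $\alpha(K_v)\subset K_w$. So $K=(K_v)$ is a subrepresentation and $\cK\subset\cN(K)$. These two sheaves have the same pieces in \eqref{e:N}, and are therefore equal. Uniqueness holds because $\cK$ determines $K_C$.
\end{proof}

\subsection{Construction of the curve}

Fix a finite-dimensional representation $M$ of the quiver, and put $\ell=\dim M_C$. We first write $\cN(M)$ as a quotient of an acyclic vector bundle on a larger tree.

Attach two new lines to each $A_j$, at distinct points other than $p_j$, and call $D_j$ the resulting chain of three lines. Then $P=C\cup\bigcup_jD_j$ is a nodal tree of lines containing $\Sigma$. Choose a smooth point $q_j$ of $P$ on $D_j\setminus A_j$. Let $U_j$ be the kernel of $a_j\colon M_C\to M_j$, and choose an isomorphism $M_C\simeq M_j\oplus U_j$ with first component $a_j$. Using these isomorphisms at the points $p_j$, glue the bundles
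\[
M_C\otimes\cO_C(-1)\qquad\text{and}\qquad\big(M_j\otimes\cO_{D_j}\big)\oplus\big(U_j\otimes\cO_{D_j}(p_j-q_j)\big)
\]
to a vector bundle $\cU$ of rank $\ell$ on $P$.

\begin{lem}\label{l:bundle}
The bundle $\cU$ has the following properties.
\begin{enumerate}
\item It is acyclic.
\item There is an exact sequence $0\to\bigoplus_jU_j\otimes\cO_{A_j}\to\cU|_\Sigma\to\cN(M)\to0$.
\item The restrictions of $\omega_P$ and $\cU^\vee\otimes\omega_P$ to $\Sigma$ are globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sheaf $\cU|_C$ is acyclic. The kernel of $\cU\to\cU|_C$ is a sum of copies of the sheaves $\cO_{D_j}(-p_j)$ and $\cO_{D_j}(-q_j)$, which are acyclic too.

(2) The surjection forgets the components in $U_j\otimes\cO_{A_j}(p_j)$. Its kernel consists of the sections of these summands which vanish at $p_j$.

(3) The degree of $\omega_P$ is $|J|-2\geq0$ on $C$ and $1$ on $A_j$. The summands of $\cU^\vee$ have degree $1$ on $C$, and degree $0$ or $-1$ on $A_j$. So both bundles are globally generated on each line of $\Sigma$. This is enough, because a section over one line of a tree then extends to the other lines one at a time.
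\end{proof}

Next attach two more lines $T_1,T_2$ to $C$, at distinct points $o_1,o_2$ different from the $p_j$. Put $\Sigma^+=\Sigma\cup T_1\cup T_2$ and $P^+=P\cup T_1\cup T_2$. Extending $\cN(M)$ and $\cU$ by zero, we define three curves
\[
Y=\Sigma^+\ltimes\cN(M),\qquad W=P\ltimes\cU,\qquad W^+=P^+\ltimes\cU .
\]
Each of them has $h^0(\cO)=1$ and $h^1(\cO)=0$. Both $Y$ and $W$ are closed subschemes of $W^+$, and the ideal of $W$ is $\bigoplus_i\cO_{T_i}(-o_i)$. Writing $\omega=\omega_{W^+}$, we get by duality an exact sequence
\begin{equation}\label{e:omega}
0\to\omega_W\to\omega\to\bigoplus_i\omega_{T_i}(o_i)\to0 ,
\end{equation}
in which $\omega_W=\omega_P\oplus(\cU^\vee\otimes\omega_P)$ as an $\cO_P$-module. The line bundles $\omega_{T_i}(o_i)$ and $\cO_{T_i}(-o_i)$ both have degree $-1$. We fix isomorphisms between them and consider the composition
\[
\tau\colon\omega\to\bigoplus_i\omega_{T_i}(o_i)\simeq\bigoplus_i\cO_{T_i}(-o_i)\subset\cO_{W^+}.
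\]
At each generic point of $W^+$, either $\tau$ vanishes or $\omega$ is invertible. Since $\omega$ is pure, it follows that $\tau(a)b=\tau(b)a$ for all local sections $a,b$ of $\omega$. Therefore
\begin{equation}\label{e:product}
(f,a)\cdot(g,b)=(fg,\ fb+ga+\tau(a)b)
\end{equation}
is a commutative and associative product on $\cO_{W^+}\oplus\omega$. We define
\[
X=X_M=\Spec_{W^+}(\cO_{W^+}\oplus\omega).
\]

The summand $\omega$ is an ideal of $\cO_X$, so there are closed immersions $Y\subset W^+\subset X$. Over $T_i\setminus\{o_i\}$ the map $\tau$ is an isomorphism, and $X$ is a trivial double cover. Thus two components of $X$ lie over $T_i$, both of multiplicity one. One is $T_i\subset W^+$, and we denote the other by $T_i'$. The remaining components of $X$ are those of $P$, and they all have multiplicity $2\ell+2$.

\begin{prop}\label{p:genusone}
The scheme $X_M$ is a genus one curve.
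\end{prop}

\begin{proof}
It is a curve, because $\cO_{W^+}\oplus\omega$ is pure. By duality, $h^0(\omega)=0$ and $h^1(\omega)=1$, so that $h^0(\cO_X)=h^1(\cO_X)=1$. Duality for the finite map $X\to W^+$ gives
\[
\omega_X=\SHom_{W^+}(\cO_{W^+}\oplus\omega,\omega)=\omega\oplus\cO_{W^+}.
\]
Let $\theta$ be the section of $\omega_X$ given by the projection onto $\omega$. By \eqref{e:product} we have $(f,a)\theta=(a,f+\tau(a))$. Hence $\theta\colon\cO_X\to\omega_X$ is an isomorphism.
\end{proof}

\subsection{Smoothability}

A curve is \emph{smoothable} if it is the special fiber of a flat projective family over a smooth connected one-dimensional base whose other fibers are smooth. The stack of all proper curves is algebraic and locally of finite type, and families of curves are projective \'etale locally on the base \cite{Ha}. So the smoothable curves are those in the closure of the smooth locus of this stack. In particular, a flat limit of smoothable curves is smoothable. We shall also use that a vector bundle on one fiber of a family of curves extends to the family after an \'etale base change, since the obstructions lie in an $H^2$.

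\begin{prop}\label{p:smoothable}
The curve $X_M$ is smoothable.
\end{prop}

\begin{proof}
We begin with $W$. Smooth the nodal tree $P$ to a line and extend $\cU$. The extension is acyclic on the nearby fibers, so $W$ is a flat limit of copies of $\bbP^1\ltimes\cO(-1)^{\ell}$. Now take a finite map $\varphi\colon\bbP^1\to\bbP^1$ of degree $\ell+1$, so that $\varphi_*\cO=\cO\oplus\cO(-1)^\ell$. The subalgebra
\[
\cO[\xi]\oplus\xi\,\cO(-1)^\ell[\xi]\subset(\varphi_*\cO)[\xi]
\]
defines a flat family over the $\xi$-line, with general fiber $\bbP^1$ and special fiber $\bbP^1\ltimes\cO(-1)^\ell$. Hence $W$ is smoothable.

Choose a smoothing of $W$ over a base $B$. Its general fiber is a line, because $h^0(\cO_W)=1$ and $h^1(\cO_W)=0$. After a finite base change and after shrinking $B$, there are disjoint sections through $o_1$ and $o_2$. Glue $T_i\times B$ to the family by identifying $\{o_i\}\times B$ with the $i$-th section. The structure sheaf of the result is an extension of that of the original family by $\bigoplus_i\cO_{T_i}(-o_i)\boxtimes\cO_B$. We thus obtain a flat family of curves with special fiber $W^+$, whose general fiber is a chain of three lines.

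The fibers are Cohen--Macaulay, so the relative dualizing sheaf is flat, and both this sheaf and the sequence \eqref{e:omega} commute with base change. Hence $\tau$ extends to the family. The identity $\tau(a)b=\tau(b)a$ holds over the general point of $B$, where $\omega$ is invertible, and therefore everywhere by flatness. Formula \eqref{e:product} now exhibits $X$ as a flat limit of curves of the form
\[
\{z^2=\tau z\}\subset\operatorname{Tot}(\omega_D^{-1}),\qquad\tau\in H^0(D,\omega_D^{-1}),
\]
where $D$ is a chain of three lines and $z$ is the tautological section.

It remains to smooth such a curve. The degrees of $\omega_D^{-1}$ are $1,0,1$, so $H^1(\omega_D^{-1})=0$ and $\tau$ extends along a smoothing of $D$. We may then assume that $D=\bbP^1$. In that case the curve is a limit of the curves $z^2=\tau z+\sigma$ with $\sigma\in H^0(\cO_{\bbP^1}(4))$, which are smooth for general $\sigma$.
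\end{proof}

\subsection{Sheaves defined by quiver Grassmannians}

Let $V$ be a vector space of dimension $d\geq1$, and let $\ue=(e_v)_{v\in I}$ be non-negative integers. We denote by $G$ the quiver Grassmannian of quotient representations $V\otimes M\to Q$ with $\dim Q_v=e_v$. This is the projective scheme representing families of such quotients with $Q_v$ locally free, and $\GL(V)$ acts on it. To a quotient $Q$ with kernel $K$ we associate the sheaf
\[
\cF_Q=(V\otimes\cO_Y)/\cN(K)
\]
on $Y\subset X$. As an $\cO_{\Sigma^+}$-module,
\begin{equation}\label{e:FQ}
\cF_Q=(V\otimes\cO_{\Sigma^+})\oplus\cN(Q).
\end{equation}
Thus $\cF_Q$ is pure, $H^0(\cF_Q)=V$ and $H^1(\cF_Q)=0$. Its multirank $\ur$ is given by
\begin{equation}\label{e:multirank}
r_{T_1}=r_{T_2}=d,\qquad r_C=d+\sum_ve_v,\qquad r_{A_j}=d+e_{t(j)},
\end{equation}
and $r_\Gamma=0$ for the other components of $X$.

We say that $T_1$ \emph{detects the sections} of a sheaf $\cF$ if the map from $H^0(\cF)$ to the stalk at the generic point of $T_1$ is injective. This holds for $\cF_Q$, and it is preserved by extensions.

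\begin{lem}\label{l:vanishing}
Let $\cF$ be a pure sheaf on $X$ whose support is contained set-theoretically in $\Sigma^+$ and whose sections are detected by $T_1$. If $\cI_Y$ is the ideal of $Y$ in $X$, then $\Hom_X(\cI_Y,\cF)=0$.
\end{lem}

\begin{proof}
Let $\cG\subset\cF$ be the image of a homomorphism $\cI_Y\to\cF$. The curves $X$ and $Y$ agree at the generic points of $T_1$ and $T_2$. Hence $\cG$ is supported on $\Sigma$, and consequently $H^0(\cG)=0$.

Regard all sheaves as $\cO_{P^+}$-modules by means of the finite map $X\to W^+\to P^+$. Since $P^+$ is reduced and $\cG$ has no torsion, $\cG$ is an $\cO_\Sigma$-module. It receives no non-zero map from a sheaf which vanishes at the generic points of $\Sigma$, nor from a sheaf whose restriction to $\Sigma$ is globally generated. We have
\[
\cI_Y=\ker(\cO_{P^+}\to\cO_{\Sigma^+})\oplus\ker(\cU\to\cN(M))\oplus\omega .
\]
The first summand is of the first kind. The second summand is an extension of sheaves of the two kinds by Lemma \ref{l:bundle}(2). So is the third, by \eqref{e:omega} and Lemma \ref{l:bundle}(3). Thus $\cG=0$.
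\end{proof}

\begin{prop}\label{p:recognition}
Let $V\otimes\cO_X\to\cF$ be a pure quotient of multirank \eqref{e:multirank}. Assume that $V\to H^0(\cF)$ is bijective and that $T_1$ detects the sections of $\cF$. Then this quotient is $\cF_Q$ for a unique point $Q$ of $G$.
\end{prop}

\begin{proof}
By Lemma \ref{l:vanishing}, $\cF$ is a quotient of $V\otimes\cO_Y$. The kernel $\cK\subset V\otimes\cO_Y$ is acyclic, because $H^1(\cO_Y)=0$ and $V=H^0(V\otimes\cO_Y)\simeq H^0(\cF)$. Put $\kappa_v=d\dim M_v-e_v$. By \eqref{e:multirank},
\[
r_{T_i}(\cK)=0,\qquad r_C(\cK)=\sum_v\kappa_v,\qquad r_{A_j}(\cK)=\kappa_{t(j)}.
\]
Let $\cK'=\cK\cap\cN(V\otimes M)$, and let $\cK''=\cK/\cK'\subset V\otimes\cO_{\Sigma^+}$. The local sections of $\cK''$ vanish on $T_1$ and $T_2$. So $H^0(\cK'')=0$, and the image of $\cK''$ in $V\otimes\cO_C$ lies in $V\otimes\cO_C(-o_1-o_2)$. Every quotient of $\cK$ has $H^1=0$, whereas every non-zero subsheaf of $V\otimes\cO_C(-2)$ has $H^1\neq0$. We conclude that $\cK''$ is acyclic and that $r_C(\cK'')=0$.

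Lemma \ref{l:subsheaves} now applies to $\cK'$, and gives $\cK'=\cN(K)$ with $\dim K_v=\kappa_v$. Then $\cK'$ and $\cK$ have the same multirank. As $\cK''$ has no torsion, it vanishes.
\end{proof}

\begin{prop}\label{p:open}
The assignment $Q\mapsto\cF_Q$ is an open immersion of $[G/\GL(V)]$ into the stack of coherent sheaves on $X$.
\end{prop}

\begin{proof}
Let $\Quot^\circ$ be the open subscheme of the Quot scheme of $V\otimes\cO_X$ where $H^1(\cF)=0$ and $V\to H^0(\cF)$ is bijective. Then $[\Quot^\circ/\GL(V)]$ is the open substack of globally generated sheaves with $h^0=d$ and $h^1=0$. Our construction defines an equivariant morphism $\iota\colon G\to\Quot^\circ$, and we must prove that $\iota$ is an open immersion. Since $\cN(K)$ determines $K$, the map $\iota$ is injective on points with values in any local Artin $k$-algebra $\Lambda$.

Let $V\otimes\Lambda\otimes\cO_X\to\cF_\Lambda$ be a flat deformation over $\Lambda$ of a quotient $\cF_Q$. Viewed as a sheaf on $X$, $\cF_\Lambda$ is an iterated extension of $\dim_k\Lambda$ copies of $\cF_Q$. It therefore satisfies the hypotheses of Proposition \ref{p:recognition}, with $V\otimes\Lambda$ and $(\dim_k\Lambda)\ue$ in place of $V$ and $\ue$. Hence
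\[
\cF_\Lambda=(V\otimes\Lambda\otimes\cO_Y)/\cN(\widetilde K)
\]
for a subrepresentation $\widetilde K\subset V\otimes\Lambda\otimes M$. This subrepresentation is stable under $\Lambda$, because $\cN(\widetilde K)$ is. Let $\widetilde Q$ be the quotient. By \eqref{e:FQ}, the $\Lambda$-module $\widetilde Q_v\otimes_kk(C)$ is a direct summand of the stalk of $\cF_\Lambda$ at the generic point of $C$. So $\widetilde Q_v$ is flat over $\Lambda$, and $\widetilde Q$ is a $\Lambda$-valued point of $G$ which maps to $\cF_\Lambda$.

Thus $\iota$ induces isomorphisms of completed local rings. It is \'etale and injective on closed points, hence an open immersion.
\end{proof}

\subsection{Stability and the choice of the polarization}

A polarization of $X$ defines weights on the vertices of the quiver,
\begin{equation}\label{e:weights}
c_v=h_C+\sum_{t(j)=v}h_{A_j}.
\end{equation}
For a representation $E$ we put $c(E)=\sum_vc_v\dim E_v$, which is equal to $r(\cN(E))$. Given $Q\in G$ and a subspace $V'\subset V$, let $Q'$ be the image of $V'\otimes M$ in $Q$. We call $Q$ \emph{semistable} if
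\begin{equation}\label{e:stability}
\frac{c(Q')}{\dim V'}\geq\frac{c(Q)}{\dim V}\qquad\text{for all $0\neq V'\subsetneq V$,}
\end{equation}
and \emph{stable} if all these inequalities are strict.

\begin{thm}\label{t:quotient}
Fix a polarization of $X=X_M$, and let $\ur$ be given by \eqref{e:multirank}.
\begin{enumerate}
\item The sheaf $\cF_Q$ is (semi)stable if and only if $Q$ is. Hence the semistable points form an open subscheme $G^{ss}$, and there is an open immersion
\[
[G^{ss}/\GL(V)]\hookrightarrow\mathfrak M_X(\ur,d).
\]
\item This immersion is an isomorphism if
\begin{equation}\label{e:dominant}
h_{T_1}>\sum_{\Gamma\subset\Sigma\cup T_2}m_\Gamma h_\Gamma .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $\cN$ is exact, a non-zero subspace $V'\subset V$ generates the subsheaf $\cF'=(V'\otimes\cO_{\Sigma^+})\oplus\cN(Q')$ of $\cF_Q$. One has $\chi(\cF')=\dim V'$ and
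\[
\mu(\cF')^{-1}=r(\cO_{\Sigma^+})+c(Q')/\dim V'.
\]
So \eqref{e:stability} says that $\mu(\cF')\leq\mu(\cF_Q)$, and likewise for the strict inequalities. It remains to see that these subsheaves suffice to test (semi)stability. Let $0\neq\cE\subsetneq\cF_Q$ and put $V'=H^0(\cE)$, which is different from $V$. If $V'=0$, then $\mu(\cE)\leq0<\mu(\cF_Q)$. Otherwise $\cF'\subset\cE$ and $\chi(\cE)\leq\dim V'=\chi(\cF')$, so that $\mu(\cE)\leq\mu(\cF')$. The last assertion follows from Proposition \ref{p:open} and the openness of semistability.

(2) Let $\cF$ be a semistable sheaf of multirank $\ur$ with $\chi(\cF)=d$. Its support is $\Sigma^+$. Let $\cE\subset\cF$ be the subsheaf generated by the global sections. By Lemma \ref{l:subcurves} and semistability,
\[
d\leq h^0(\cF)=\chi(\cE)\leq d\,r(\cE)/r(\cF)\leq d .
\]
Hence $h^0(\cF)=d$, and $\cE=\cF$ because both have the same Hilbert polynomial.

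Suppose that a non-zero section of $\cF$ vanishes at the generic point of $T_1$. It generates a subsheaf $\cO_{X'}$, where $X'$ is supported on $\Sigma\cup T_2$. Then $\chi(\cO_{X'})\geq1$ by Lemma \ref{l:subcurves}, and $r(\cO_{X'})<h_{T_1}\leq r(\cF)/d$ by \eqref{e:dominant}. This contradicts semistability. So $T_1$ detects the sections of $\cF$, and Proposition \ref{p:recognition} shows that the open immersion is surjective.
\end{proof}

The component $T_1'$ contributes to $h$ but not to $r(\cF_Q)$. This allows us to prescribe the rank.

\begin{lem}\label{l:polarization}
Let $c_v$, $v\in I$, be positive rational numbers, and let $\lambda$ be a rational number with $0<\lambda<1$. There are positive rational degrees $h_\Gamma$ which satisfy \eqref{e:weights} and \eqref{e:dominant}, and for which $r(\cF_Q)=\lambda dh$. They can be chosen to depend on $d$ and $\ue$ only through the ratio $\sum_v c_ve_v/d$.
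\end{lem}

\begin{proof}
Take $h_C$ smaller than every $c_v$, and divide $c_v-h_C$ equally among the lines $A_j$ with $t(j)=v$. Give degree one to all the remaining components except $T_1$ and $T_1'$. Then
\[
r(\cF_Q)/d=h_{T_1}+\beta,\qquad h=h_{T_1}+h_{T_1'}+\beta',
\]
where $\beta$ and $\beta'$ are already determined, and involve $d$ and $\ue$ only through the stated ratio. The required equality reads
\[
h_{T_1'}=(\lambda^{-1}-1)h_{T_1}+\lambda^{-1}\beta-\beta' .
\]
For $h_{T_1}$ large, the right-hand side is positive and \eqref{e:dominant} holds.
\end{proof}

\section{Universality of the moduli spaces}

\subsection{Moduli spaces of given rank and degree}

The first statement of the next theorem is the result of \cite{HLST}. We include it to display the alternative.

\begin{thm}\label{t:main}
Let $\rho$ be a positive rational number and $d$ a non-zero integer.
\begin{enumerate}
\item If $\rho/d\in\bbZ$, then $\cM_X(\rho h,d)\simeq\Sym^{|d|}X$ for every polarized genus one curve $X$.
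\item If $\rho/d\notin\bbZ$, then for every non-empty projective scheme $Z$ there exist a smoothable polarized genus one curve $X$, with $\rho h\in\bbZ$, and an open and closed immersion
\[
Z\hookrightarrow\cM_X(\rho h,d).
\]
Its image parametrizes stable sheaves and carries a universal sheaf.
\item If neither $\rho$ nor $2\rho/d$ is an integer, the curve and the polarization in \textup{(2)} can be chosen so that $Z\simeq\cM_X(\rho h,d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from \eqref{e:reduction} and Theorem \ref{t:HLST}. For the other two we may assume, again by \eqref{e:reduction}, that $0<\rho\leq d/2$.

\medskip
(2) After a Veronese embedding, $Z$ is the subscheme of some $\bbP^N$ cut out by a vector space $\mathfrak q$ of quadratic forms. Write $k[x]=k[x_0,\dots,x_N]$. Take a quiver with three vertices $0,1,2$, with $N+1$ arrows $0\to1$ and $N+1$ arrows $1\to2$, and with $d$ further isolated vertices. Let
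\[
M_0=k,\qquad M_1=k[x]_1,\qquad M_2=k[x]_2/\mathfrak q,
\]
the arrows acting as multiplication by the $x_i$, and let $M_v=k$ at the isolated vertices. We take $e_v=1$ for all $v$. The curve $X=X_M$ is a smoothable genus one curve by Propositions \ref{p:genusone} and \ref{p:smoothable}.

Let $\bbP(V)$ be the space of one-dimensional quotients of $V$. We claim that
\begin{equation}\label{e:G}
G\simeq Z\times\bbP(V)^{d+1},
\end{equation}
with $\GL(V)$ acting trivially on $Z$. Consider a family of quotients $Q$ over a scheme $B$. The vertex $0$ and the isolated vertices give invertible quotients $\nu_0,\nu_1,\dots,\nu_d$ of $V\otimes\cO_B$. Compatibility with the arrows forces the maps onto $Q_1$ and $Q_2$ to factor through $Q_0\otimes M_1$ and $Q_0\otimes M_2$. With $\cL_i=Q_0^{-1}\otimes Q_i$, the remaining data are therefore two surjections
\[
\psi_1\colon k[x]_1\otimes\cO_B\to\cL_1,\qquad\psi_2\colon k[x]_2\otimes\cO_B\to\cL_2,
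\]
such that $\psi_2$ kills both $\mathfrak q$ and $k[x]_1\cdot\ker\psi_1$. The second condition says that $\psi_2$ factors through the surjection $\Sym^2\psi_1$ onto $\cL_1^{\otimes2}$, and so defines the same quotient. The first condition then says that the morphism $B\to\bbP^N$ given by $\psi_1$ factors through $Z$. This proves \eqref{e:G}.

Apply Lemma \ref{l:polarization} with $\lambda=\rho/d$, with $c_0=c_1=c_2=1$, and with $c_v=3$ at the isolated vertices. Then $r(\cF_Q)=\rho h$, and for $V'\subset V$ one has
\[
c(Q')=3\cdot\#\{i:\nu_i|_{V'}\neq0\},\qquad c(Q)=3(d+1).
\]
Suppose that any $d$ of the linear forms $\nu_i$ are independent. On a subspace of dimension $d'$, with $0<d'<d$, at least $d'+1$ of them are non-zero. Since $(d'+1)/d'>(d+1)/d$, the point $Q$ is stable. If instead $d$ of the forms are dependent, they vanish on a one-dimensional subspace $V'$, and $c(Q')\leq3<c(Q)/d$. So $G^{ss}$ consists of stable points, and it is the product of $Z$ and the space of projective frames. The latter is $\GL(V)/\bbG_m$. Theorem \ref{t:quotient} now gives
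\begin{equation}\label{e:piece}
\mathfrak M_X(\ur,d)\simeq Z\times\mathrm B\bbG_m,\qquad\cM_X(\ur,d)\simeq Z .
\end{equation}

\medskip
(3) We perturb the polarization so as to exclude the other multiranks. The proof of \eqref{e:piece} used only finitely many strict inequalities among the $h_\Gamma$. It remains valid for rational points in a small neighborhood of $(h_\Gamma)$ in the hyperplane
\[
\sum_\Gamma h_\Gamma(r_\Gamma-\rho m_\Gamma)=0,
\]
which expresses that $r(\cF_Q)=\rho h$. As the degrees vary in this neighborhood, only finitely many non-negative integer vectors $\ur'$ can satisfy $\sum h_\Gamma(r'_\Gamma-r_\Gamma)=0$. We may thus choose rational degrees for which every solution has the form
\[
\ur'=\ur+\gamma(\ur-\rho\um),\qquad\gamma\in\bbQ .
\]

The components $T_1$ and $T_1'$ have the same multiplicity in $X$. The same is true of $A_j$ and any other line $\Gamma$ of $D_j$. Hence
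\[
r'_{T_1}-r'_{T_1'}=(1+\gamma)d,\qquad r'_{A_j}-r'_\Gamma=(1+\gamma)(d+1),
\]
and $\gamma$ is an integer. Moreover,
\[
r'_{T_1'}=-\gamma\rho\qquad\text{and}\qquad r'_{T_1}=d+\gamma(d-\rho)
\]
are non-negative integers. Since $0<\rho\leq d/2$, the only possibilities are
\begin{equation}\label{e:gamma}
\gamma=0;\qquad\gamma=-1\ \text{ and }\ \rho\in\bbZ;\qquad\gamma=-2\ \text{ and }\ \rho=d/2.
\end{equation}
Under the hypotheses of (3) only the first one occurs, and $\cM_X(\rho h,d)=\cM_X(\ur,d)\simeq Z$.
\end{proof}

Taking $(\rho,d)=(1/3,1)$, and then $\rho=1$, we obtain the following.

\begin{cor}
Every non-empty projective scheme is isomorphic to a fine Simpson moduli space $\cM_X(r,1)$ of a smoothable genus one curve. For each integer $d$ with $|d|\geq2$, it is also a union of connected components of the Simpson Jacobian $\cM_X(h,d)$ of such a curve.
\end{cor}

The multirank of the sheaves $\cF_Q$ is not proportional to $\um$. However, arbitrary projective schemes also appear inside the piece which has the multirank of a line bundle.

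\begin{cor}
For every non-empty projective scheme $Z$ there exist a smoothable polarized genus one curve $X$ and a morphism $Z\times Z\to\cM_X(\um,2)$ which is a bijection, on closed points, onto the strictly semistable locus.
\end{cor}

\begin{proof}
Carry out the proof of Theorem \ref{t:main}(3) with $\rho=1/2$ and $d=1$. By \eqref{e:gamma}, the only multiranks which can occur in $\cM_X(h/2,1)$ are $\ur$ and $\um-\ur$. They are distinct, because $m_{T_1}=1$. The first isomorphism of Theorem \ref{t:HLST}, followed by duality, exchanges the two pieces, so both are isomorphic to $Z$. A strictly semistable sheaf with Hilbert polynomial $hs+2$ has two Jordan--H\"older factors, both in $\cM_X(h/2,1)$. Its multirank is $\um$ exactly when there is one factor in each piece. The direct sum gives the required morphism.
\end{proof}

\subsection{A finitely presented algebra}

To work with a single curve, we need a single algebra whose modules can encode any system of homogeneous equations. We first put the equations in a standard form.

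\begin{lem}\label{l:equations}
Every projective scheme over $\bbQ$ is isomorphic to a subscheme of some $\bbP^{N-1}_\bbQ$ defined by equations of the two types
\begin{equation}\label{e:elementary}
x_{i_1}+x_{i_2}=x_{i_3},\qquad x_{i_1}x_{i_2}=x_{i_3}x_{i_4},
\end{equation}
where indices may be repeated. One can take $N$ divisible by any given positive integer.
\end{lem}

\begin{proof}
A Veronese variety is cut out by equations of the second type. Any projective scheme over $\bbQ$ is cut out in a suitable Veronese variety by linear forms with integer coefficients. Add a coordinate $x_o$ with the equation $x_o+x_o=x_o$, so that $x_o=0$. Write each linear equation as an equality between two sums of coordinates, and add a new coordinate for each partial sum. Express the equality of two coordinates as $x_i+x_o=x_{i'}$. These operations re-embed the scheme linearly. Further zero coordinates increase $N$ at will.
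\end{proof}

Let $\mathfrak g=\mathfrak{sl}_2^{\oplus4}$, with its standard Cartan subalgebra $\mathfrak h$. Let $R'=U(\mathfrak g)\rtimes\mathfrak S_4$, where the symmetric group permutes the four summands. We define $R$ by adjoining to $R'$ the following generators:
\begin{itemize}
\item orthogonal idempotents $\epsilon_0,\epsilon_1,\epsilon_2$ with sum $1$, commuting with $R'$;
\item idempotents $\pi_1,\pi_2,f,g$, commuting with $\mathfrak h$ and with the $\epsilon_i$;
\item an element $x=\epsilon_1x\epsilon_0+\epsilon_2x\epsilon_1$, commuting with $\mathfrak h$ and with the last three summands of $\mathfrak g$.
\end{itemize}
Put $x^{(1)}=x$, and for $a=2,3,4$ let $x^{(a)}$ be the conjugate of $x$ by the transposition $(1\,a)$. We impose three more relations:
\begin{equation}\label{e:relations}
\begin{gathered}
x^{(1)}x^{(2)}=x^{(2)}x^{(1)},\\
\pi_1\big(x^{(1)}+x^{(2)}-x^{(3)}\big)=0,\qquad\pi_2\big(x^{(1)}x^{(2)}-x^{(3)}x^{(4)}\big)=0 .
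\end{gathered}
\end{equation}
The algebra $R$ is finitely presented and defined over $\bbQ$. The idempotents $\pi_1,\pi_2$ will select the equations, while $f,g$ will be used to ensure stability.

\begin{prop}\label{p:algebra}
Let $Z\subset\bbP^{N-1}$ be defined by equations of the form \eqref{e:elementary}, and put $d=3N^4$. The stack of $d$-dimensional $R$-modules has an open substack isomorphic to $Z\times\mathrm B\bbG_m$, in which every module $V$ has the following properties:
\begin{enumerate}
\item $f$ has rank $1$ and $g$ has rank $d-1$ on $V$;
\item every submodule $0\neq V'\subsetneq V$ satisfies $\dim fV'=1$ and $\dim gV'=\dim V'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak{sl}_2$ act irreducibly on $k^N$, with the standard basis as a basis of weight vectors. The $R'$-module $\bbT=(k^N)^{\otimes4}$ is simple. Its $\mathfrak h$-weight spaces are one-dimensional and are indexed by the quadruples $(i_1,i_2,i_3,i_4)$. We impose three conditions on a family $\cE$ of $R$-modules, that is, on a vector bundle with an action of $R$ over a scheme $B$.

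\smallskip
(a) \emph{The fibers of each $\epsilon_i\cE$ are isomorphic to $\bbT$ as $R'$-modules.} By the theorems of Weyl and Maschke, $\Ext^1_{R'}(\bbT,\bbT)=0$. So the orbit of $\bbT$ in the scheme of $R'$-module structures has the same tangent spaces as that scheme. Being smooth, it is an open subscheme. Since $\End_{R'}\bbT=k$, condition (a) is open, and it gives $\epsilon_i\cE=\bbT\otimes\cL_i$ for line bundles $\cL_0,\cL_1,\cL_2$ on $B$.

\smallskip
Under (a), the idempotents $\pi_1,\pi_2,f,g$ act on each weight line of each $\epsilon_i\cE$ by a locally constant function with values in $\{0,1\}$. Prescribing these values is an open condition.

\smallskip
(b) \emph{In each $\epsilon_i\cE$, the idempotent $\pi_1$ projects onto the lines for which $x_{i_1}+x_{i_2}=x_{i_3}$ is one of the equations of $Z$, and $\pi_2$ onto those for which $x_{i_1}x_{i_2}=x_{i_3}x_{i_4}$ is one of them. The idempotent $f$ projects onto the highest weight line of $\epsilon_2\cE$, and $1-g$ onto the highest weight line of $\epsilon_0\cE$.}

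\smallskip
(c) \emph{The maps $\epsilon_1x\epsilon_0$ and $\epsilon_2x\epsilon_1$ are non-zero on every fiber.} This is open as well.

\smallskip
The element $x$ commutes with $\mathfrak h$ and with the last three summands of $\mathfrak g$, so it acts diagonally and only through the first tensor factor. It is therefore given by sections $x_i$ of $\cL_0^{-1}\otimes\cL_1$ and $y_i$ of $\cL_1^{-1}\otimes\cL_2$, for $1\leq i\leq N$. On the lines indexed by $(i_1,\dots,i_4)$, the element $x^{(a)}$ acts by $x_{i_a}$ and $y_{i_a}$.

The first relation in \eqref{e:relations} says that $y_ix_{i'}=y_{i'}x_i$ for all $i,i'$. In view of (c), this means that there is a unique isomorphism $\cL_0^{-1}\otimes\cL_1\simeq\cL_1^{-1}\otimes\cL_2$ taking each $x_i$ to $y_i$. The other two relations then say that the morphism $B\to\bbP^{N-1}$ defined by the $x_i$ factors through $Z$. Conversely, a morphism $B\to Z$ and a line bundle $\cL_0$ determine such a family by the same formulas. So conditions (a)--(c) define an open substack isomorphic to $Z\times\mathrm B\bbG_m$.

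Property (1) holds by (b). By (a) and (c), the only non-zero proper submodules of $V$ are $\epsilon_2V$ and $\epsilon_1V\oplus\epsilon_2V$, and this gives (2).
\end{proof}

\subsection{A single universal curve}

\begin{thm}\label{t:single}
Let $\rho_1$ and $d_1$ be positive integers such that $d_1$ does not divide $\rho_1$. There exists a smoothable polarized genus one curve $X$, defined over $\bbQ$, with the following property. A connected projective scheme is isomorphic to a connected component of $\cM_X(n\rho_1h,nd_1)$ for some $n\geq1$ if and only if it can be defined over $\overline\bbQ$. The component can be chosen to parametrize stable sheaves and to carry a universal sheaf.
\end{thm}

\begin{proof}
By \eqref{e:reduction} we may assume that $\rho_1<d_1$.

\medskip
\emph{The curve.} Fix a finite presentation of $R$ over $\bbQ$ having $f$ and $g$ among the generators, and let $b\geq1$ bound the length of the words in its relations. Let $R_1\subset R$ be the span of the words of length at most $b$, including $1$, and let $R_2=R_1R_1$. Take a quiver with four vertices, and put
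\[
M_1=R_1,\qquad M_2=R_2,\qquad M_3=fR_1,\qquad M_4=gR_1 .
\]
The arrows $1\to2$ are the left multiplications by the elements of a basis of $R_1$ containing $1$. The arrows $1\to3$ and $1\to4$ are the left multiplications by $f$ and $g$, and the arrows $3\to2$ and $4\to2$ are the inclusions. Let $X=X_M$.

For $V$ of dimension $d$ we take $\ue=(d,d,1,d-1)$, and we take all the weights $c_v$ equal to $1$. Then $c(Q)/d=3$ does not depend on $d$. Lemma \ref{l:polarization} therefore gives one polarization of $X$ such that $r(\cF_Q)=(\rho_1/d_1)dh$ for every $d$. All the choices involved can be made over $\bbQ$. The formation of the moduli spaces commutes with field extensions, so their connected components are defined over $\overline\bbQ$. It remains to realize every such scheme.

\medskip
\emph{Modules as points of $G$.} Let $G^\circ\subset G$ be the invariant open subscheme defined by the following conditions: the map $V=V\otimes1\to Q_1$ and the map $Q_1\to Q_2$ induced by the element $1$ are isomorphisms, and the maps $Q_3\to Q_2$ and $Q_4\to Q_2$ are injective on fibers. We claim that $G^\circ$ is equivariantly isomorphic to the scheme of $R$-module structures on $V$ for which $f$ and $g$ have ranks $1$ and $d-1$. The argument works over any base.

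Given a point of $G^\circ$, identify $Q_1$ and $Q_2$ with $V$. The quotient maps at the vertices $1$ and $2$ are then given by $v\otimes a\mapsto\phi(a)v$, for a linear map $\phi\colon R_2\to\End V$ with $\phi(1)=1$. Left multiplication by $a\in R_1$ induces an endomorphism $\phi_a$ of $V$ such that $\phi_a\phi(a')=\phi(aa')$ for all $a'\in R_1$. Taking $a'=1$ gives $\phi_a=\phi(a)$. So $\phi$ is multiplicative on words of length at most $2b$, and it extends to a unique $R$-module structure on $V$. The endomorphism $\phi(f)$ is the composition of the surjection $Q_1\to Q_3$ and the injection $Q_3\to Q_2$. Hence $Q_3=fV$, and in the same way $Q_4=gV$. Conversely, a module structure with the stated ranks gives a point of $G^\circ$ through the maps $v\otimes a\mapsto av$. This proves the claim.

\medskip
\emph{Stability.} Let $Z$ be a projective scheme defined over $\bbQ$. Write it as in Lemma \ref{l:equations}, with $N$ divisible by $d_1$, and put $d=3N^4=nd_1$. By Proposition \ref{p:algebra} and the claim, $Z\times\mathrm B\bbG_m$ is an open substack of $[G/\GL(V)]$. Let $Q$ be one of its points, and let $V'\subset V$ be a subspace of dimension $d'$, with $0<d'<d$. Then
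\[
c(Q')=\dim R_1V'+\dim R_2V'+\dim fR_1V'+\dim gR_1V'.
\]
If $V'$ is a submodule, this is $3d'+1$ by Proposition \ref{p:algebra}(2). If it is not, the first two terms are at least $d'+1$. The last term is then at least $d'$, because the kernel of $g$ is one-dimensional. In both cases $c(Q')>3d'$, so $Q$ is stable.

By Theorem \ref{t:quotient}(1), $Z$ is an open subscheme of $\cM_X(n\rho_1h,nd_1)$ which parametrizes stable sheaves and carries a universal sheaf. It is also closed, because it is projective.

Finally, a connected projective scheme defined over $\overline\bbQ$ has the form $Z_0\times_Fk$, where $Z_0$ is projective over a number field $F\subset k$. It is a connected component of $Z_0\times_\bbQ k$, to which the previous argument applies.
\end{proof}

The choice $(\rho_1,d_1)=(1,2)$ gives the curve announced in the introduction. In particular, every singularity of a scheme of finite type over $\bbQ$ occurs at a stable sheaf on this one polarized curve.

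\subsection{Relative moduli spaces}

As in \cite{HLST}, a \emph{genus one fibration} is a flat projective morphism $S\to B$ whose fibers are genus one curves. For a relative polarization, the fiber of the relative moduli space $\cM_{S/B}(r,d)$ over a closed point $b$ is $\cM_{S_b}(r,d)$ \cite{Si}.

\begin{cor}\label{c:relative}
Let $\rho$ and $d$ be positive integers such that $d$ does not divide $\rho$. There exists a polarized genus one fibration $S\to B$, over a smooth connected one-dimensional base with a point $0\in B$, with the following properties.
\begin{enumerate}
\item The surface $S$ is integral and Gorenstein, the fibration is smooth over $B\setminus\{0\}$, and it has a section contained in its smooth locus.
\item For $b\neq0$, the fiber of $\cM_{S/B}(n\rho h,nd)$ over $b$ is $\Sym^{n\gcd(\rho,d)}S_b$.
\item As $n$ varies, the connected components of the fibers of $\cM_{S/B}(n\rho h,nd)$ over $0$ run through all the connected projective schemes defined over $\overline\bbQ$.
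\end{enumerate}
Moreover, for any projective scheme $Z$ over $k$ there is a polarized genus one fibration satisfying \textup{(1)} and \textup{(2)} such that $Z$ is open and closed in the fiber of $\cM_{S/B}(\rho h,d)$ over $0$.
\end{cor}

\begin{proof}
Take a smoothing of the curve $X$ of Theorem \ref{t:single}, or of Theorem \ref{t:main} for the last assertion. Its smooth fibers are connected of genus one, because $h^0(\cO_X)=1$ and $\chi(\cO_X)=0$. After an \'etale base change the polarization extends, and a smooth point of $X$ on $T_1$ extends to a section. The total space is integral because it is flat over $B$ with integral generic fiber. It is Gorenstein because the base and the fibers are. Statement (2) is the theorem of Atiyah and Tu \cite{At,Tu}, and the statements about the fiber over $0$ are Theorems \ref{t:single} and \ref{t:main}.
\end{proof}

\end{document}
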